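\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{corollaryalpha}[theoremalpha]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hilb}{Hilb}
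\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title[Secant varieties of threefolds]{Singularities of secant varieties of\\ smooth projective threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how far the singularity theorem of Choi, Lacini, Park and Sheridan extends in dimension three. For a smooth projective threefold embedded by a sufficiently positive line bundle, they treat the $k$-secant varieties with $k\leq 3$. We prove that for every $k\leq 31$ these varieties are projectively normal with Du Bois singularities, and that the cohomology of the structure sheaf of the threefold decides whether they are Cohen--Macaulay or have rational singularities. The bound is sharp: for $k\geq 32$ the singularities are never rational, and the normalization is Du Bois exactly when $k\leq 32$. The proof combines a criterion for projective normality, valid in every dimension, with a study of the Hilbert scheme of $32$ points through the periods of quartic K3 surfaces.
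\end{abstract}

\maketitle

\section*{Introduction}

Let $X\subseteq \PP^r$ be a smooth complex projective variety of dimension $n$, embedded by the complete linear system of a line bundle $L$. Its \emph{$k$-secant variety} $\sigma_k$, also denoted $\Sigma_{k-1}$, is the closure of the union of the linear spans of $k$ points of $X$. We are interested in the singularities of $\sigma_k$ when $L$ is sufficiently positive.

The normality of $\sigma_2$ is due to Ullery \cite{Ull16} and its Du Bois property to Chou and Song \cite{CS18}. Ein, Niu and Park \cite{ENP20} settled all $k$ for curves. Choi, Lacini, Park and Sheridan \cite[Theorem A]{CLPS25} then proved that $\sigma_k$ is projectively normal and Du Bois whenever $n\leq 2$ or $k\leq 3$, and they determined when it is Cohen--Macaulay or has rational singularities. These are the cases in which the Hilbert scheme $X^{[k]}$ is smooth. Later work on effective bounds \cite{CP26,Lac26}, equations \cite{AP25} and Hodge theory \cite{CDOR26} stays inside that range. On a threefold $X^{[k]}$ is singular for all $k\geq 4$; Hu \cite{Hu21} showed that it is normal and Gorenstein for $k\leq 7$.

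Our main result gives the exact range of the theorem in dimension three.

\begin{theoremalpha}\label{thmA}\textnormal{(Singularity Theorem for Threefolds)}
Let $X$ be a smooth projective threefold, fix $k\geq 2$, and let $L$ be sufficiently positive.
\begin{enumerate}
\item If $k\leq 31$, then $\sigma_k$ has normal Du Bois singularities. They are
\begin{itemize}
\item Cohen--Macaulay if and only if $H^1(X,\OO_X)=H^2(X,\OO_X)=0$;
\item rational if and only if $H^i(X,\OO_X)=0$ for $i=1,2,3$.
\end{itemize}
The embedding $\sigma_k\subseteq\PP^r$ is projectively normal, it is arithmetically Cohen--Macaulay when $\sigma_k$ is Cohen--Macaulay, and $\operatorname{reg}(\OO_{\sigma_k})\leq 4k$.
\item If $k\geq 32$, then neither $\sigma_k$ nor its normalization has rational singularities.
\item The normalization of $\sigma_k$ has Du Bois singularities if and only if $k\leq 32$.
\end{enumerate}
\end{theoremalpha}

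\begin{corollaryalpha}\textnormal{(Veronese Threefolds)}
Fix $k$ and let $d\gg 0$. The $k$-secant variety of the $d$-th Veronese embedding of $\PP^3$ has rational singularities if and only if $k\leq 31$.
\end{corollaryalpha}

We do not decide whether $\sigma_k$ itself is normal for $k\geq 32$; see \S\ref{sec:questions}.

In \cite{CLPS25}, projective normality comes from a vanishing theorem for exterior powers of a syzygy bundle on $X^{[k]}$. We replace that theorem by an elementary criterion. Let $\widetilde R_k$ be the normalization of the homogeneous coordinate ring of $\sigma_k$. The inclusion $\sigma_k\subseteq\sigma_{k+1}$ lifts to a restriction map $\rho_{k+1}\colon\widetilde R_{k+1}\to\widetilde R_k$.

\begin{theoremalpha}\label{thmC}\textnormal{(Normality Criterion)}
Let $X$ be a smooth projective variety of any dimension and let $L$ be very ample. Then $\sigma_k\subseteq\PP^r$ is projectively normal if and only if $\rho_{k+1}$ is surjective.
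\end{theoremalpha}

The criterion costs one extra point. To reach $\sigma_{31}$ we must therefore work on the Hilbert scheme of $32$ points, whose singularities are not rational. They are governed by the ideal $\fa_k$ on $(\A^3)^k$ generated by the determinants $\det(e_j(x_i))$, where $e_1,\dots,e_k$ are polynomials on $\A^3$.

\begin{theoremalpha}\label{thmD}\textnormal{(Threshold Theorem)}
The pair $((\A^3)^{32},\fa_{32})$ is log canonical. Its only log canonical place is the exceptional divisor of the blow-up of the small diagonal.
\end{theoremalpha}

Thresholds of this kind were studied by Scala \cite{Sca19} for surfaces, and they underlie Berman's notion of Gibbs stability \cite{Ber18}. To prove Theorem \ref{thmD}, we pass quartic surfaces through the $32$ points. This turns the problem into the integrability of the $32$nd power of the volume of a quartic K3 surface. We estimate the volume using a cusp form of Borcherds, together with the comparison of GIT and Baily--Borel models by Looijenga \cite{Loo03} and Laza--O'Grady \cite{LO19}.

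The surjectivity of $\rho_k$ is then proved by restricting to the boundary divisor of the secant bundle, as in \cite{ENP20,CLPS25}. On a singular Hilbert scheme this needs two further facts: non-curvilinear schemes occur in codimension at least three, and the normalized smoothable component satisfies Serre's condition $(S_3)$. The remaining assertions of Theorem \ref{thmA}(1) follow from a resolution of the coordinate ring of $\sigma_k$ by abstract secant varieties.

The paper is organized as follows. In \S\ref{sec:hilb} we bound the dimension of punctual Hilbert schemes. We prove Theorem \ref{thmD} in \S\ref{sec:threshold} and the condition $(S_3)$ in \S\ref{sec:32}. Section \ref{sec:normal} contains Theorem \ref{thmC} and projective normality, and \S\ref{sec:sing} completes the proof of Theorem \ref{thmA}.

\section*{Notation and Conventions}

\begin{enumerate}
\item We work over $\C$. Except in \S\ref{subsec:criterion}, $X$ is a smooth projective threefold. We put $V=H^0(X,L)$.

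\item As in \cite{CLPS25}, a statement holds for $L$ \emph{sufficiently positive} if there is a line bundle $L_0$ such that it holds whenever $L\otimes L_0^{-1}$ is ample. We take $L_0$ ample, so that powers of $L$ are again sufficiently positive. We also require that $L$ separate subschemes of length $2k+2$.

\item The total space of $L^{-1}$ is $\widehat X$, with points written locally as $(x,t)$. It maps to $V^\vee$. The affine cone $\widehat\sigma_k=\Spec R_k$ is the closure of the image of the sum map $\widehat X^k\to V^\vee$. Its normalization is $\widehat\sigma_k^{\nu}=\Spec\widetilde R_k$, and $R_0=\C$.

\item We write $H_k$ for the normalization of the smoothable component of $X^{[k]}$, and $h\colon H_k\to\Sym^kX$ for the Hilbert--Chow morphism. The tautological bundle $E_{k,L}$ has fiber $H^0(L|_\xi)$ at $\xi$. The line bundle $\delta^{-1}=\det E_{k,\OO_X}$ is $h$-ample. If $T_L$ is the pullback of the line bundle on $\Sym^kX$ descended from $L^{\boxtimes k}$, then $\det E_{k,L}=T_L\otimes\delta^{-1}$. We put $A_{k,L}=T_L\otimes\delta^{-2}$.

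\item Log discrepancies are denoted $a(F,Y)$. We use the following results on a log canonical variety $Y$.
\begin{enumerate}
\item $Y$ is Du Bois \cite[Theorem 1.4]{KK10}.
\item If $f\colon Y\to Y'$ is projective, $D$ is Cartier and $D-K_Y$ is $f$-ample, then $R^if_*\OO_Y(D)=0$ for $i>0$ \cite[Theorem 8.1]{Fuj11}.
\item If $y\in Y$ is not the generic point of a log canonical center, then $\operatorname{depth}\OO_{Y,y}\geq\min(3,\dim\OO_{Y,y})$ \cite[Theorem 7.20]{Kol13}.
\end{enumerate}

\item Let $f\colon Y\to Y'$ be a proper map of reduced schemes, $W\subseteq Y'$ a reduced closed subscheme, and $F$ its reduced preimage. If $\mathcal I_W\cong Rf_*\mathcal I_F$ via the natural map, and $Y$, $F$, $W$ are Du Bois, then $Y'$ is Du Bois \cite[Theorem 1.6]{KK10}.
\end{enumerate}

\section{Preliminaries on Hilbert schemes}\label{sec:hilb}

\subsection{The punctual Hilbert scheme}
Let $\Hilb_0^m$ parametrize the subschemes of $\A^3$ of length $m$ supported at the origin. Its dimension is determined for $m\leq 11$ in \cite{JK22}. We need a weaker bound in a longer range.

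\begin{proposition}\label{prop:dim}
If $4\leq m\leq 32$, then $\dim\Hilb_0^m\leq 3m-6$.
\end{proposition}

We bound tangent spaces at a Borel-fixed ideal, which we slice into planar layers as in \cite{RS22}. Put $S=\C[x,y,z]$ and $S'=\C[x,y]$, and let $W$ be a component of $\Hilb_0^m$. The ideals of lowest-degree forms of the general members of $W$ have a common Hilbert function $(h_i)$. Let $W_0$ be the closure of this family of graded ideals. It is projective and $\GL_3$-stable, so it contains the generic initial ideal $I$ of its general member for the lexicographic order with $z>y>x$. Put $A=S/I$. Since $I$ is strongly stable:
\begin{equation}\tag{$*$}
\text{a nonzero monomial of $A$ stays nonzero if a factor $z$ is replaced by $y$, or $y$ by $x$.}
\end{equation}
In particular,
\begin{equation}\label{eq:rank}
\operatorname{rank}(x^\ell\colon A_i\to A_{i+\ell})\geq\min(h_{i+\ell},\,i+1),
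\end{equation}
because either $y^ix^\ell\neq0$ or every nonzero monomial of degree $i+\ell$ is divisible by $x^\ell$. We also use Macaulay's bound: if $h_i\leq i$, then $h_{i+1}\leq h_i$.

The ideals with a given ideal of lowest forms $I'$ are contracted to $I'$ by scaling, and their tangent space at $I'$ is $\Hom(I',S/I')_{>0}$. With $T=\Hom(I,A)$, semicontinuity gives
\[
\dim W\leq\dim T_{\geq0}-\lambda,\qquad\text{where }\lambda=\dim T_0-\dim W_0\geq0.
\]
Write $A=\bigoplus_{j<e}z^jS'/I_j$, where $e$ is the least degree of an element of $I$. Set
\[
\kappa_j=\dim\,(0:_AI_j)_{\geq j+1},\qquad d_i=h_i-h_{i-1}.
\]

\begin{lemma}\label{lem:tangent}
We have $\dim T_{\geq0}\leq 2m-1-\frac12\sum_{i\geq0}d_i^2+\sum_{1\leq j<e}\kappa_j$.
\end{lemma}

\begin{proof}
Put $\epsilon^i_a=\dim\Ext^i_{S'}(A,A)_a$ and $c_a=\sum_ih_ih_{i+a}$. The presentation $0\to S\otimes_{S'}A(-1)\to S\otimes_{S'}A\to A\to0$ gives an exact sequence
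\[
0\lra A_a\lra\End_{S'}(A)_a\lra\End_{S'}(A)_{a+1}\lra T_a\lra\Ext^1_{S'}(A,A)_a.
\]
The Koszul complex and duality give $\epsilon^0_a-\epsilon^1_a+\epsilon^2_a=c_a-2c_{a+1}+c_{a+2}$ and $\epsilon^2_a=\epsilon^0_{-a-2}$.

There are no $S'$-endomorphisms of negative degree. Indeed, if $x^b$ is the least power of $x$ in $I_j$, then $z^jx^{b-1}\neq0$, so by $(*)$ no monomial of degree less than $j$ is killed by $x^b$. Hence for $a\geq0$ we have
\[
\dim T_a\leq h_a+\epsilon^0_{a+1}-(c_a-2c_{a+1}+c_{a+2}).
\]
Now sum over $a$, and use $c_0-c_1=\frac12\sum d_i^2$, $\sum_{a\geq1}\epsilon_a^0=\sum_{j<e}\kappa_j$ and $\kappa_0=m-1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:dim}]
For $e=1$ the lemma gives $\dim W\leq2m-2$. For $e\geq2$ we have $\gamma:=m-4-\kappa_1\geq0$, which settles $e=2$. As $m<35$, only $e=3$ and $e=4$ remain. Put $Q=\frac12\sum_{i\geq e}d_i^2$, an integer.

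\smallskip
\emph{The case $e=4$.} It suffices to prove $\kappa_2+\kappa_3\leq14+Q$. We have $\sum_{i\geq4}h_i\leq12$, $\kappa_2\leq22$ and $\kappa_3\leq12$, so we may assume $Q\leq19$. Then
\[
(10-h_4)^2+(h_4-h_5)^2+(h_5-h_6)^2\leq38,
\]
which forces $h_4\leq8$ and $2\leq h_5\leq5$. By $(*)$ we get $z^2yx\in I$, $z^3x\in I$ and $yx^4\notin I$. Thus $yx\in I_2$ does not kill $x^3$, and $\kappa_2\leq21$. Also $x\in I_3$, so $\kappa_3\leq h_4$ by \eqref{eq:rank}. Finally, apply the inequality $d^2\geq(2j+1)d-j(j+1)$ to $d=-d_4,-d_5,\dots$ with $j=3,3,2,1,0,0,\dots$. It gives $Q\geq19-h_5-h_6-h_7\geq7+h_4$, as required.

\smallskip
\emph{The case $e=3$.} Now $\sum_{i\geq3}h_i\leq22$, and it suffices to prove
\begin{equation}\label{eq:goal}
\kappa_2-\gamma\leq6+Q+\lambda.
\end{equation}
Let $\ell$ and $p$ be least with $z^2x^\ell\in I$ and $zx^p\in I$. By $(*)$, $h_i\geq6$ for $2\leq i\leq\ell+1$ and $h_i\geq3$ for $1\leq i\leq p$. In particular $\ell\leq4$. Since $x^\ell\in I_2$, \eqref{eq:rank} gives
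\begin{equation}\label{eq:kappa}
\kappa_2\leq\sum_{i\geq3}h_i-\sum_{i\geq3}\min(h_{i+\ell},i+1).
\end{equation}
Note also that $Q=\frac12\sum_{i\geq3}|d_i|+\sum_{i\geq3}\binom{|d_i|}{2}\geq\max_i h_i-3\geq3$.

\emph{Step 1: $\ell=1$.} Here $h_3\leq7$. If $h_5\leq5$, then \eqref{eq:kappa} gives $\kappa_2\leq\max(7,h_4+3)\leq6+Q$. If $h_5\geq6$, then $h_4\geq5$ and $\kappa_2\leq13-\min(h_6,6)$. This is at most $9$ when $h_6\geq4$, and otherwise $Q\geq\frac12(6-h_6)^2\geq7-h_6$. So \eqref{eq:goal} holds. From now on $\ell\geq2$, hence $6\leq h_3\leq9$.

\emph{Step 2: if $h_3\leq7$, then $\lambda\geq10-h_3$.} The space $I_3$ is spanned by $10-h_3$ monomials in $y,z$. For each such monomial $g$, send $gx^i$ to $z^2x^{i+1}$ and all other monomials of $I$ to $0$. This defines $\varphi_g\in T_0$, because $y$ and $z$ kill $z^2$, and because $z^2x^i\in I$ whenever $gx^i/y$ or $gx^i/z$ is a monomial of $I$.

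On the other hand, any three cubics in an ideal of $W_0$ have Jacobian zero. Otherwise $z^3,z^2y,z^2x$ would all lie in the generic initial ideal. Suppose $\sum b_g\varphi_g$ is tangent to $W_0$. Differentiating the Jacobian of three of the monomials $g_1,g_2,g_3$ gives
\[
\sum\pm\, b_{g_i}\,\frac{\partial(g_j,g_l)}{\partial(y,z)}=0,\qquad \{i,j,l\}=\{1,2,3\}.
\]
The three minors are nonzero multiples of distinct monomials, so all $b_g$ vanish.

\emph{Step 3: lower bounds for $Q$.} Put $q=\sum_{i\geq4}\binom{|d_i|}{2}$. For $h_3=6,7,8,9$ we have $Q\geq3+q$, $4+q$, $6+q$, $9+q$ respectively. Call an integer in $[1,h_3-1]$ \emph{skipped} if it is not among $h_4,h_5,\dots$. There are at most $q$ skipped integers, and fewer than $q$ if two of them are adjacent. Their sum is at least $\binom{h_3+1}{2}-22$, which is $6,14,23$ for $h_3=7,8,9$. Hence $q\geq1,3,5$ in these cases. With Step 2 we obtain
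\begin{equation}\label{eq:base}
Q+\lambda\geq h_3+1\ \text{ if }h_3\leq8,\qquad Q\geq14\ \text{ if }h_3=9.
\end{equation}

\emph{Step 4: $h_3=9$.} As $\kappa_2\leq22$, we may assume $Q\leq15$. Then $d_4^2+d_5^2+d_6^2\leq21$, so $h_6\geq2$, and therefore $\ell\leq3$. Thus $x^3\in I_2$, and \eqref{eq:rank} gives $\kappa_2\leq20\leq6+Q$.

\emph{Step 5: $h_3\leq8$.} Now $y\in I_2$. Let $s$ be largest with $x^s\neq0$. The kernel of $y$ on $A_{\geq3}$ has dimension $h_3$ plus the number of nonzero monomials in $x,z$ of degree at least $4$. Also, $x^p\in I_1$ does not kill $x^2,\dots,x^{s-p}$. Hence
\begin{equation}\label{eq:ky}
\kappa_2\leq h_3+(s-3)+(p-3)+(\ell-2),\qquad\gamma\geq s-p-1,
\end{equation}
and $\kappa_2-\gamma\leq h_3+2p+\ell-7$. By \eqref{eq:base} we are done if $2p+\ell\leq14$. If $\ell=2$ and $p\geq7$, then \eqref{eq:kappa} gives $\kappa_2\leq13\leq h_3+7$, and we are done again. Since $22\geq h_3+3(\ell+p-5)$, the remaining possibilities are $(\ell,p)=(3,7)$, $(4,6)$ and $(3,6)$.

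In the first two cases, $(h_3,h_4,\dots)$ is obtained from $(6,6,3,3,3)$ or $(6,6,6,3)$ by adding at most one unit. Some $|d_i|$ is at least $3$, and two are if $h_3=7$. So $Q+\lambda\geq h_3+4$, which suffices.

In the case $(3,6)$ it suffices to have $Q+\lambda\geq h_3+2$. We know $h_4\geq6$ and $h_5,h_6\geq3$. For $h_3=6$ at least one of $1,\dots,5$ is skipped, and for $h_3=7$ at least two are, so the inequality holds. For $h_3=8$ it holds unless $q=3$. Then the skipped set is $\{7,5,3\}$ or $\{7,5,2\}$, and the only possible sequence is $(8,6,4,3,1)$. For this sequence $Q=9$, and $\kappa_2\leq16$ by \eqref{eq:ky}. By $(*)$ we have $zyx^3\in I$ and $yx^5\notin I$. So $yx^3\in I_1$ does not kill $x^2$, and $\gamma\geq1$. This proves \eqref{eq:goal}.
\end{proof}

\begin{corollary}\label{cor:codim}
Let $k\leq32$. The non-curvilinear locus has codimension at least three in $H_k$. The general point of a divisor in $H_k$ is either a reduced scheme or the union of one double point and $k-2$ reduced points.
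\end{corollary}

\begin{proof}
Stratify by the multiplicities of the points. A point of multiplicity $m$ contributes $3m-3-\dim\Hilb_0^m$ to the codimension. This is $1$ for $m=2$, it is $2$ for $m=3$, and it is at least $3$ for $m\geq4$. A non-curvilinear triple point contributes $4$.
\end{proof}

\subsection{The canonical bundle}
Local questions on $H_k$ reduce to $\A^3$ by \'etale coordinates. We write $dx$ for the standard volume form of $(\A^3)^k$. The next lemma is the familiar computation of the virtual canonical bundle.

\begin{lemma}\label{lem:form}
Let $\xi$ be a smoothable subscheme which is a smooth point of $(\A^3)^{[k]}$. Choose polynomials $e_1,\dots,e_k$ inducing a basis of $\OO_\xi$, and put $\Delta=\det(e_j(x_i))$. Then $dx/\Delta$ descends to a generator of the canonical bundle near $\xi$.
\end{lemma}

\begin{proof}
Let $U$ be the open set of such points and $E=E_{k,\OO}$. The Koszul complex $\mathcal End(E)\otimes\wedge^\bullet\C^3$ computes $\Ext^\bullet(\OO_\xi,\OO_\xi)$ fiberwise. Its cohomology sheaves on $U$ are the bundles $E$, $T_U$, $T_U^\vee$, $E^\vee$. Taking determinants shows that $(\omega_U\otimes\delta^{-1})^2$ is trivial. The forms $dx/\Delta$ trivialize $\omega_U\otimes\delta^{-1}$ over the reduced locus. Every unit on that locus is constant, so the trivialization extends to $U$.
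\end{proof}

Curvilinear schemes are smooth points of $X^{[k]}$. So for $k\leq32$, Corollary \ref{cor:codim} shows that $\omega_{H_k}\cong T_{\omega_X}\otimes\delta$ is invertible, with local generators $dx/\Delta$. Let $F$ be a divisor over $H_k$, and let $F'$ be a divisor over $X^k$ lying above it with ramification index $b$. Computing the order of $dx/\Delta$ gives
\begin{equation}\label{eq:discrepancy}
b\cdot a(F,H_k)=a(F',X^k)-\ord_{F'}\fa_k .
\end{equation}
Let $G$ be the exceptional divisor of the blow-up of the small diagonal. Then $\ord_G\fa_k$ is the sum of the degrees of the first $k$ monomials in three variables. Hence for $k\geq20$,
\begin{equation}\label{eq:G}
a(G,X^k)-\ord_G\fa_k\leq3(k-1)-\big(45+4(k-20)\big)=32-k,
\end{equation}
with equality for $k\leq35$.

\section{The threshold theorem}\label{sec:threshold}

Let $P\cong\C^{35}$ be the space of quartic forms in $x_0,\dots,x_3$, with a unitarily invariant norm and Lebesgue measure $df$. Let $P^\circ=\{\Disc\neq0\}$ be the locus of smooth quartics. For $f\in P^\circ$, let $\omega_f$ be the residue $2$-form on $\{f=0\}$, and put $v(f)=\int\omega_f\wedge\overline{\omega}_f$. For $g\in\GL_4$ we have
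\[
v(f\circ g)=|\det g|^{-2}v(f),\qquad\Disc(f\circ g)=(\det g)^{108}\Disc(f).
\]

\subsection{Modular forms}
Let $\mathcal D^\bullet$ be the affine cone over the period domain $\mathcal D$ of K3 surfaces of degree four, and let $\Gamma$ be the monodromy group. A modular form of weight $w$ is a function on $\mathcal D^\bullet$ which is homogeneous of degree $-w$ and $\Gamma$-invariant up to a finite character. If $F$ is a cusp form, then $|F|^2v^w$ is bounded. We use three known facts.
\begin{enumerate}
\item[(M1)] The periods of $\omega_f$ identify $P^\circ/\SL_4$ with the complement in $\mathcal D^\bullet/\Gamma$ of the nodal, hyperelliptic and unigonal hyperplanes (see \cite[\S2]{LO19}).
\item[(M2)] There is a cusp form $\Psi$ of weight $54$ vanishing exactly on these three kinds of hyperplanes, to orders $1$, $14$ and $78$. It is the quasi-pullback of Borcherds' form $\Phi_{12}$ for the complement $D_7$. See \cite[\S3]{LO19} for its divisor and \cite[Theorem 6.2]{GHS07} for cuspidality.
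\item[(M3)] An $\SL_4$-invariant polynomial of degree $d$ on $P$ is a meromorphic modular form of weight $d$. Its poles lie on the hyperelliptic and unigonal hyperplanes and have order at most $d$. This is the identification of the GIT polarization with $\lambda+\frac12(H_h+H_u)$ in \cite[\S4]{LO19}.
\end{enumerate}

Let $U_0\subseteq P$ be the set of forms of norm one which minimize the norm on their $\SL_4$-orbit. By the Kempf--Ness theorem, $U_0$ is compact and consists of semistable forms. It meets the $\GL_4$-orbit of each smooth quartic in exactly one unitary orbit. Put
\[
B=\{g\in\GL_4:\|g\|,\|g^{-1}\|\leq2\},\qquad U=U_0\circ B.
\]

\begin{lemma}\label{lem:48}
We have $\int_Uv(f)^{48}\,df<\infty$.
\end{lemma}

\begin{proof}
Let $J$ be an invariant of degree $d$. By (M2) and (M3), $\Psi^dJ^{14}$ and $\Psi^dJ^{13}$ are holomorphic. The second has weight $67d$, and it is a cusp form because its $14$th power is $\Psi^d(\Psi^dJ^{14})^{13}$. Hence $|\Psi|^{2d}|J|^{26}v^{67d}$ is bounded. Finitely many invariants of a common degree have no common zero on the compact set $U$. It follows that $|\Psi|^2v^{67}$ is bounded on $U\cap P^\circ$, and that the image of $U$ meets the $\C^*$-orbits of $\mathcal D^\bullet/\Gamma$ in sets of uniformly bounded Haar measure.

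Let $\eta$ be the residue volume form of the quadric cone $\mathcal D^\bullet\subseteq\C^{21}$; it has degree $19$. Let $\mu$ be the quotient of the holomorphic volume form of $P$ by that of $\SL_4$; it has degree $35$ in $f$, hence degree $-35$ in $\omega_f$. A power of $\mu/\Psi\eta$ is therefore an algebraic unit on $\PP^{34}\setminus\{\Disc=0\}$. The discriminant is irreducible, so $\mu$ is a constant multiple of $\Psi\eta$.

For $f\in U\cap P^\circ$, the set $U$ meets the orbit of $f$ inside $f\circ B^2$. So the fibers of $U\cap P^\circ\to\mathcal D^\bullet/\Gamma$ have bounded Haar measure, and
\[
\int_Uv^{48}\,df\leq C\int_{\operatorname{im}U}\big(|\Psi|^2v^{67}\big)\,v^{-19}|\eta|^2.
\]
The measure $v^{-19}|\eta|^2$ is the product of Haar measure on $\C^*$ and the invariant measure on $\mathcal D$. Since $\mathcal D/\Gamma$ has finite volume, the integral is finite.
\end{proof}

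\subsection{The main estimate}

\begin{proposition}\label{prop:integral}
As $\epsilon\to0^+$, we have $\int_{\|f\|\leq1}|\Disc f|^{2\epsilon}v(f)^{32}\,df=O(1/\epsilon)$.
\end{proposition}

\begin{proof}
For each $f\in P^\circ$, the set of $g$ with $f\in U\circ g$ contains a translate of $B$. The real Jacobian of $f\mapsto f\circ g$ is $|\det g|^{70}$. So the integral is at most a constant times
\[
\int_{\GL_4}|\det g|^{6+216\epsilon}\int_{f\in U,\ \|f\circ g\|\leq1}v(f)^{32}\,df\,dg.
\]
Let $e^{\lambda_0}\leq\dots\leq e^{\lambda_3}$ be the singular values of $g$. In the Cartan decomposition, the Haar measure has density at most $C\prod_{i<j}e^{2(\lambda_j-\lambda_i)}$. Its product with $|\det g|^6$ is $Ce^{2(2\lambda_1+4\lambda_2+6\lambda_3)}$.

By Lemma \ref{lem:48} and H\"older's inequality, the inner integral is at most a constant times the cube root of the measure of its domain. In a suitable unitary basis, the coefficient of $x^\alpha$ on this domain is bounded by $C\min(1,e^{-\langle\alpha,\lambda\rangle})$. We use this bound only for the $15$ monomials in $x_1,x_2,x_3$. The integral is then at most
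\begin{equation}\label{eq:theta}
C\int e^{2\Theta+216\epsilon(\lambda_0+\dots+\lambda_3)}\,d\lambda,\qquad
\Theta=2\lambda_1+4\lambda_2+6\lambda_3-\frac13\sum_{\alpha}\max(0,\langle\alpha,\lambda\rangle).
\end{equation}
The nine exponents
\[
(0,0,4),\ (0,1,3),\ (0,2,2),\ (0,3,1),\ (1,0,3),\ (1,1,2),\ (1,2,1),\ (1,3,0),\ (2,0,2)
\]
add up to $(6,12,18)$. Hence $\Theta\leq0$, with equality only if $\langle\alpha,\lambda\rangle\geq0$ for these nine and $\langle\alpha,\lambda\rangle\leq0$ for the other six. In that case $(0,4,0)$ and $(1,3,0)$ give $\lambda_1=\lambda_2=0$, and then $(2,1,1)$ gives $\lambda_3=0$. By homogeneity, $\Theta\leq-c(|\lambda_1|+|\lambda_2|+|\lambda_3|)$ on the chamber for some $c>0$. In \eqref{eq:theta}, integration over $\lambda_0\leq\lambda_1$ contributes a factor $O(1/\epsilon)$, and the remaining integral is bounded as $\epsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}]
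Regard $P$ as the space of polynomials of degree at most four on $\A^3$. Let $\fb\subseteq\fa_{32}$ be the ideal of maximal minors of the $32\times35$ evaluation matrix. Take a log resolution $Y\to\A^{96}$ of $\fb$ which extracts $G$ and is equivariant for the affine group of $\A^3$. Write $\fb\OO_Y=\OO_Y(-F)$.

The kernel of evaluation extends to a subbundle $\mathcal K\subseteq P\times Y$ of rank three. Let $\Omega$ be the residue on $\mathcal K$ of the volume form of $P\times\A^{96}$ with respect to the $32$ equations $f(x_i)=0$. By Cramer's rule, its divisor is the pullback of $K_{Y/\A^{96}}-F$. The general fiber of $\mathcal K\to P$ is birational to $\{f=0\}^{32}$, and $\Omega$ induces on it the product of the forms $\omega_f$. Proposition \ref{prop:integral} therefore gives
\[
\int_{\mathcal K\cap\{\|f\|\leq1\}}|\Disc f|^{2\epsilon}|\Omega|^2=O(1/\epsilon).
\]
A pole of $\Omega$ of order at least two would make this integral infinite for small $\epsilon$. Two polar components that meet would make it at least $c/\epsilon^2$. Both claims are seen in local coordinates after also resolving the divisor of $\Disc$.

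Thus $(\A^{96},\fb)$ is log canonical, and its log canonical places on $Y$ are pairwise disjoint. Their centers are stable under scaling, so they contain the origin. By the connectedness theorem \cite[Theorem 5.48]{KM98} there is at most one such place on $Y$, and hence at most one altogether. Since $\fb\subseteq\fa_{32}$, the same conclusions hold for $\fa_{32}$. Finally, $G$ is a log canonical place by \eqref{eq:G}.
\end{proof}

\section{The Hilbert scheme of 32 points}\label{sec:32}

\begin{theorem}\label{thm:hilb}
For $k\leq32$, the variety $H_k$ is log canonical and satisfies $(S_3)$. It is klt for $k\leq31$.
\end{theorem}

A log canonical singularity can have depth two, as the cone over an abelian surface shows. The following lemma excludes this behavior.

\begin{lemma}\label{lem:q}
Fix general ternary quartic forms $F_1,F_2,F_3$. Let $\Phi$ parametrize the tuples $(f_1,f_2,f_3,\xi)$, where $f_i$ is a polynomial with leading form $F_i$, the $f_i$ have $64$ distinct common zeros, and $\xi$ consists of $32$ of them. Then $\Phi$ is irreducible, and a smooth projective model of $\Phi$ has no holomorphic $1$-forms.
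\end{lemma}

\begin{proof}
For general $f_1,f_2$, the curve $C=\{f_1=f_2=0\}\subseteq\PP^3$ is smooth of genus $33$, with $\omega_C=\OO_C(4)$. Write $C_{32}$ for its symmetric product. For a linear system $\Lambda\subseteq|K_C|$ put
\[
\Sigma_\Lambda=\{(D,D')\in C_{32}\times C_{32}:D+D'\in\Lambda\}.
\]
This scheme is finite and flat over $\Lambda$. It is smooth at $(D,D')$ provided $\Lambda$ separates the divisor $N=\gcd(D,D')$, since the addition map is then transverse to $\Lambda$. The fiber of $\Phi$ over $(f_1,f_2)$ is open in $\Sigma_\Pi$, where $\Pi\cong\PP^{20}$ is spanned by $F_3$ and the multiples of $x_0$.

We claim that $\Sigma_\Pi$ is smooth outside codimension three. The system $\Pi$ is base point free and separates affine divisors of degree at most four. So a singular point falls into one of two cases.
\begin{itemize}
\item $N$ contains an affine divisor $N'$ of degree three. A scheme of length six imposes independent conditions on cubics unless a line meets it in length five \cite[Lemma 34]{BGI11}, and $C$ has no $5$-secant line. Thus $2N'$ imposes six conditions on $\Pi$, while $N'$ has three parameters.
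\item $N\geq p+q$ with $p$ at infinity. Then the member of $\Pi$ is $x_0$ times a cubic, which is one condition. The cubic must vanish on $p+q$, $3p$ or $p+2q$, according as $q\neq p$ is at infinity, $q=p$, or $q$ is affine. This has codimension at least two.
\end{itemize}
The claim follows. By Bertini's theorem, $\Sigma_\Lambda$ is smooth for a general net $\Lambda\subseteq\Pi$, and so also for a general net in $|K_C|$.

By uniform position $\Sigma_{|K_C|}$ is irreducible, and the first projection to $C_{32}$ is birational. Let $\Sigma^\circ$ be its smooth locus. The Lefschetz theorem for quasi-finite maps \cite[II.1.2]{GM88} shows that for a general net, $\Sigma_\Lambda$ is connected and $H^1(\Sigma^\circ)\cong H^1(\Sigma_\Lambda)$. So $H^1(\Sigma^\circ)$ is pure of weight one, and hence equals $H^1(C_{32})=H^1(C)$. The nets with smooth $\Sigma_\Lambda$ form a connected family. Therefore $\Sigma_\Lambda$ is connected and $H^1(C)\cong H^1(\Sigma_\Lambda)$ for a general net in $\Pi$ as well. It follows that $\Sigma_\Pi$ is irreducible. By the Lefschetz theorem again, a resolution of $\Sigma_\Pi$ has first cohomology $H^1(C)$.

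The family of the curves $C$ has rational total space, so $H^1(C)$ has no monodromy invariants by the theorem of the fixed part. Hence a holomorphic $1$-form on a model of $\Phi$ vanishes on the general fiber. It then comes from the base, which is rational, so it is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hilb}]
We may work with $\A^3$. Let $k\leq31$. Near a configuration consisting of a $k$-fold point and $32-k$ simple points, $\fa_{32}$ is the pullback of $\fa_k$. By Theorem \ref{thmD}, $\fa_k$ is klt at the origin, and hence everywhere by homogeneity. So $H_k$ is klt by \eqref{eq:discrepancy}, and in particular Cohen--Macaulay.

Likewise $H=H_{32}$ is log canonical with a single log canonical place $\overline G$, the quotient of $G$ by the symmetric group. Let $w$ be the generic point of its center $W$. By Convention (5c) it suffices to prove $H^2_w(\OO_H)=0$.

When $32$ general points are scaled to the origin, their ideal tends to $(F_1,F_2,F_3)+\mathfrak m^5$, where the $F_i$ are the leading forms of three quartics through them. A general triple $F_i$ occurs in this way, by uniform position in a complete intersection of three quartics. Thus $W$ is finite over $\A^3\times\operatorname{Gr}(3,15)$, of codimension $c=57$. The general fiber of $\overline G\dashrightarrow W$ is dominated by the variety $\Phi$ of Lemma \ref{lem:q}.

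Take a dlt modification $\pi\colon Y\to H$ \cite[Theorem 1.34]{Kol13}. Then $K_Y+\overline G=\pi^*K_H$ and $(Y,\overline G)$ is plt, so $Y$ and $\overline G$ have rational singularities. The sheaf $\OO_Y(-\overline G)$ is isomorphic to $\omega_Y$ locally over $H$. Grauert--Riemenschneider vanishing gives $R^1\pi_*\OO_Y\cong R^1\pi_*\OO_{\overline G}$, and this vanishes at $w$ by Lemma \ref{lem:q}.

Now localize at $w$. The punctured spectrum $H^\circ$ has rational singularities, so $H^2_w(\OO_H)=H^1(H^\circ,\OO)=H^1(\pi^{-1}H^\circ,\OO)$. In the local cohomology sequence this group lies between $H^1(Y,\OO_Y)=0$ and $H^2_{\pi^{-1}(w)}(\OO_Y)$. The latter is dual to $R^{c-2}\pi_*\omega_Y=0$.
\end{proof}

\section{Normality and projective normality}\label{sec:normal}

\subsection{The normality criterion}\label{subsec:criterion}
The sum map lifts to $\widehat X^k\to\widehat\sigma_k^\nu$, so we view elements of $\widetilde R_k$ as symmetric functions on $\widehat X^k$. Similarly, addition is a dominant map from a normal variety, so it lifts to $\widehat\sigma^\nu_k\times\widehat X\to\widehat\sigma^\nu_{k+1}$. Since $H^0(\widehat X,\OO)=\bigoplus_jH^0(X,L^j)$, every $\widetilde F\in\widetilde R_{k+1}$ has an expansion
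\begin{equation}\label{eq:taylor}
\widetilde F\big(\phi+(y,t)\big)=F(\phi)+t\sum_aG_a(\phi)\,v_a(y)+O(t^2),\qquad F,G_a\in\widetilde R_k,
\end{equation}
where the $v_a$ form a basis of $V$. We define $\rho_{k+1}(\widetilde F)=F$.

\begin{proof}[Proof of Theorem \ref{thmC}]
If $R_k=\widetilde R_k$, then $\rho_{k+1}$ is clearly surjective. Conversely, let $F\in\widetilde R_k$ be homogeneous of degree $\ell\geq1$, and choose a homogeneous lift $\widetilde F$. Take $\phi=\sum_i(x_i,t_i)$ and $y=x_1$ in \eqref{eq:taylor}. Transferring weight between the two points over $x_1$ traces a line in $\widehat X^{k+1}$. This line is contracted in $\widehat\sigma_{k+1}$, hence also in its normalization. So the left side of \eqref{eq:taylor} equals the value of $F$ with $t_1$ replaced by $t_1+t$. Thus $\partial F/\partial t_i=\sum_aG_a\,v_a(x_i)$ for $i=1$, and by symmetry for all $i$. Euler's formula gives
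\[
\ell F=\sum_it_i\frac{\partial F}{\partial t_i}=\sum_aG_a\sum_it_iv_a(x_i)\in V\cdot(\widetilde R_k)_{\ell-1}.
\]
By induction on $\ell$, we get $\widetilde R_k=R_k$.
\end{proof}

\subsection{The boundary divisor}
Let $\BB_k=\Spec_{H_k}\Sym E_{k,L}$. Its points are pairs $(\xi,\phi)$ with $\phi\in H^0(L|_\xi)^\vee$. The map $\BB_k\to\widehat\sigma_k$ is proper and birational, so $H^0(\BB_k,\OO)=\widetilde R_k$. Let $\ZZ_k\subseteq\BB_k$ be the zero scheme of the determinant of
\[
\OO_\xi\lra H^0(L|_\xi)^\vee,\qquad u\longmapsto\phi(u\,\cdot).
\]
Then $\OO(-\ZZ_k)$ is the pullback of $A_{k,L}$. A point lies on $\ZZ_k$ exactly when $\phi$ factors through a proper subscheme of $\xi$. This is the affine form of the boundary divisor in \cite[\S3]{CLPS25}. We write $Z_k\subseteq B^k=\PP(E_{k,L})$ for the projective form.

\begin{lemma}\label{lem:boundary}
Let $k\leq32$. Then $\ZZ_k$ is integral, and there is an injection $\widetilde R_{k-1}\to H^0(\ZZ_k,\OO)$ whose composition with $\rho_k$ is the restriction map from $\BB_k$.
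\end{lemma}

\begin{proof}
By Theorem \ref{thm:hilb}, the Cartier divisor $\ZZ_k$ satisfies $(S_2)$. Over a curvilinear scheme its fiber is a hypersurface. By Corollary \ref{cor:codim}, the points of $\ZZ_k$ of codimension at most one therefore lie over reduced schemes or over the general scheme with a double point.

Over the reduced locus, $\ZZ_k$ is \'etale covered by $\{t_1\cdots t_k=0\}\subseteq\widehat X^k$. So it is integral. Near a double point $\{u^2=s\}$, put $a=\phi(1)$ and $b=\phi(u)$. The equation of $\ZZ_k$ is $(sa^2-b^2)t_3\cdots t_k$, so $\ZZ_k$ is smooth at the generic points of $\ZZ_k\cap\{s=0\}$.

Given $F\in\widetilde R_{k-1}$, define a function on the branch $t_i=0$ by evaluating $F$ at the other $k-1$ points. Two branches agree on their intersection, where both give $\rho_{k-1}(F)$. So we get a regular function over the reduced locus. It is integral over $\Sym V$, hence regular at the smooth points of $\ZZ_k$. Thus it is regular in codimension one, and so everywhere.
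\end{proof}

\begin{lemma}\label{lem:vanishing}
Let $k\leq32$ and $i>0$. Then $R^ih_*(S^\ell E_{k,L}\otimes A_{k,L})=0$ for all $\ell\geq0$. If $L$ is sufficiently positive, then $H^i(B^k,\OO(j)(-Z_k))=0$ for all $j\geq1$, and $H^i(\BB_k,\OO(-\ZZ_k))=0$.
\end{lemma}

\begin{proof}
On the log canonical variety $B^k$, the class $\OO(\ell)\otimes A_{k,L}\otimes\omega_{B^k}^{-1}$ equals $\OO(\ell+k)\otimes\delta^{-2}$ up to a pullback from $\Sym^kX$. It is relatively ample over $\Sym^kX$, so the first claim follows from Convention (5b).

Next we pass to the symmetric product, as in \cite[\S4]{CLPS25}. For fixed $\ell$, push $\delta^{-2}$ forward from the $\ell$-fold fiber power of the universal family. This gives a coherent sheaf $\mathcal G$ on $X^\ell\times\Sym^kX$ which does not depend on $L$ and has support finite over $\Sym^kX$. The sheaf $h_*(E_{k,L}^{\otimes\ell}\otimes A_{k,L})$ is the direct image of $\mathcal G$ twisted by $L$ in every factor. By Fujita vanishing, its higher cohomology is zero for $L$ sufficiently positive. Since $S^\ell E_{k,L}$ is a summand of $E_{k,L}^{\otimes\ell}$, we get $H^i(H_k,S^\ell E_{k,L}\otimes A_{k,L})=0$.

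We have $\OO(j)(-Z_k)=\OO(j-k)\otimes A_{k,L}$, and all its direct images on $H_k$ vanish for $1\leq j<k$. So one choice of $L_0$ gives the second claim for $1\leq j\leq\dim B^k$. As $\OO(1)$ is globally generated, Castelnuovo--Mumford regularity gives it for all $j\geq1$. The last claim follows by summing over $j\geq k$.
\end{proof}

\begin{theorem}\label{thm:normal}
Let $L$ be sufficiently positive. For $k\leq32$ the map $\rho_k$ is surjective, and $R\Gamma(\BB_k,\OO(-\ZZ_k))=\ker\rho_k$. For $k\leq31$, the variety $\sigma_k$ is projectively normal and $\operatorname{reg}(\OO_{\sigma_k})\leq4k$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:vanishing}, $\widetilde R_k\to H^0(\ZZ_k,\OO)$ is surjective. Lemma \ref{lem:boundary} then gives the first two claims, and Theorem \ref{thmC} gives projective normality. It follows that the derived direct image of $\OO_{B^k}(-Z_k)$ on $\sigma_k$ is $\mathcal I_{\sigma_{k-1}/\sigma_k}$. By Lemma \ref{lem:vanishing} and induction on $k$, we get $H^i(\OO_{\sigma_k}(j))=0$ for $i,j\geq1$. Since $\dim\sigma_k=4k-1$, the regularity bound follows.
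\end{proof}

\section{Singularities of secant varieties}\label{sec:sing}

Throughout this section $L$ is sufficiently positive.

\subsection{Abstract secant varieties}
For $k\leq32$ put $Y_k=\Spec_{\Sym^kX}h_*\Sym E_{k,L}$, with $Y_0$ a point. This is the normalization of the closure of the image of $\widehat X^k$ in $\Sym^kX\times V^\vee$. The canonical bundle of $\BB_k$ is $T_{\omega_X\otimes L}$, which comes from $\Sym^kX$. So $\BB_k\to Y_k$ is crepant. Hence $Y_k$ has rational singularities for $k\leq31$, and $Y_{32}$ is log canonical. All these varieties are Du Bois.

Addition lifts to $Y_m\times Y_{k-m}\to Y_k$. Restricting to weight zero in the second factor gives a finite map
\[
\nu_m\colon Y_m\times\Sym^{k-m}X\lra Y_k .
\]
Let $Y_k^m$ be its reduced image, and let $\mathcal N_k$ be the ideal of $Y_k^{k-1}$. The divisor $\ZZ_k$ is the set-theoretic preimage of both $Y_k^{k-1}$ and $\widehat\sigma_{k-1}$, because $L$ separates $2k$ points. By Lemma \ref{lem:vanishing} and Theorem \ref{thm:normal},
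\begin{equation}\label{eq:ideal}
R\Gamma(Y_k,\mathcal N_k)=\ker\rho_k .
\end{equation}

Let $X_0$ be the complement of a divisor in $|L|$, and put $O=\Gamma(X_0,\OO)$. The open sets $\Sym^kX_0$ cover $\Sym^kX$. Over such a set, $Y_k$ is the spectrum of a subring $M_k$ of the symmetric tensors in $O[t]^{\otimes k}$. Let $F^mM_k$ consist of the functions in which every monomial involves at least $m$ of the variables $t_i$. Then $F^{m+1}M_k$ is the ideal of $Y_k^m$, and $N_k:=F^kM_k$ is the module of sections of $\mathcal N_k$.

\begin{lemma}\label{lem:filtration}
For $0\leq m\leq k\leq32$, the map $\nu_m^*$ induces an isomorphism
\[
F^mM_k/F^{m+1}M_k\cong N_m\otimes S^{k-m}O.
\]
\end{lemma}

\begin{proof}
The map is injective, and we may assume $m<k$. We first show that each homogeneous $F\in N_m$ is a polynomial in the moments $\sum_it_if(x_i)$, with $f\in O$. Every monomial of $F$ involves all the $t_i$. So for $j\gg0$, $F$ extends to a function on the variety $\widehat X^m$ associated with $L^j$. It is regular in codimension one on the corresponding $\BB_m$, by Corollary \ref{cor:codim}. Since $m\leq31$, Theorem \ref{thm:normal} for $L^j$ proves the assertion.

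The same polynomial in the moments of $k$ points is an element of $F^mM_k$ with image $F\otimes1$. So the image contains $N_m\otimes1$. It is also stable under multiplication by the power sums $\sum_{i\leq k}f(x_i)$. Now $N_m$ is stable under the power sums of the first $m$ points, and the power sums of the last $k-m$ points generate $S^{k-m}O$. Induction on the number of factors of the latter kind gives surjectivity.
\end{proof}

\subsection{Du Bois singularities}

\begin{theorem}\label{thm:DB}
For $k\leq32$, the variety $\widehat\sigma_k^\nu$ is Du Bois.
\end{theorem}

\begin{proof}
We first show by induction on $k$ that $Y_k^m$ is Du Bois for all $m<k$. For fixed $k$ we argue by induction on $m$, starting from $Y_k^0=\Sym^kX$. By Lemma \ref{lem:filtration}, the ideal of $Y_k^{m-1}$ in $Y_k^m$ is the direct image under $\nu_m$ of the ideal of its preimage $Y_m^{m-1}\times\Sym^{k-m}X$. This preimage and the source of $\nu_m$ are Du Bois. So $Y_k^m$ is Du Bois by Convention (6).

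Since $\rho_k$ is surjective, $\widehat\sigma_{k-1}^\nu$ is a closed subvariety of $\widehat\sigma_k^\nu$. Its preimage in $Y_k$ is $Y_k^{k-1}$. We conclude by \eqref{eq:ideal}, Convention (6) and induction on $k$.
\end{proof}

\subsection{Cohen--Macaulay and rational singularities}
Put $H^+=\bigoplus_{i>0}H^i(X,\OO_X)[-i]$. Exterior powers of $H^+$ are taken in the graded sense.

\begin{proposition}\label{prop:resolution}
For $k\leq31$, the $\Sym V$-module $R_k$ is quasi-isomorphic to a complex with an increasing filtration whose graded pieces are
\[
R\Gamma(Y_m,\OO)\otimes\wedge^{k-m}H^+\,[m-k],\qquad 0\leq m\leq k.
\]
\end{proposition}

\begin{proof}
Fix finitely many open sets $X_0$ such that any $k$ points lie in one of them. For $m+j\leq k$ they induce an affine cover of $Y_m\times X^j$. Let $C^{m,j}$ be the part of the \v Cech complex of $\OO_{Y_m\times X^j}$ which is alternating in the factors of $X^j$. Pull back along the addition map $Y_{m-1}\times X\to Y_m$, or along the projection $Y_m\times X\to Y_m$, and then antisymmetrize. This gives maps
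\[
\partial\colon C^{m,j}\to C^{m-1,j+1},\qquad\varepsilon\colon C^{m,j}\to C^{m,j+1},
\]
with $\partial^2=\varepsilon^2=\partial\varepsilon+\varepsilon\partial=0$. Let $\mathcal C_k$ be the total complex of the $C^{m,j}[-j]$ with $m+j\leq k$, formed using $\partial-\varepsilon$. Pulling functions back to every $Y_m$ defines a map of complexes $R_k\to\mathcal C_k$.

The kernel of $\mathcal C_k\to\mathcal C_{k-1}$ consists of the terms with $m+j=k$. On a chart it comes from the complex
\[
M_k\lra M_{k-1}\otimes O\lra\cdots\lra M_0\otimes\wedge^kO.
\]
By Lemma \ref{lem:filtration}, the $m$-th graded piece of this complex for $F^\bullet$ is $N_m$ tensored with the degree $k-m$ part of the de Rham complex of $\Sym O$. That is exact for $m<k$, so the complex resolves $N_k$. By \eqref{eq:ideal} and induction on $k$, the map $R_k\to\mathcal C_k$ is a quasi-isomorphism.

Now filter $\mathcal C_k$ by $m$. On a graded piece, $\varepsilon$ acts on the K\"unneth factor $\wedge^jH^\bullet(X,\OO_X)$ as the exterior product with $1\in H^0(X,\OO_X)$. This complex is exact except at its last term $j=k-m$, where the cokernel is $\wedge^{k-m}H^+$.
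\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}(1)]
By Theorems \ref{thm:normal} and \ref{thm:DB}, only the Cohen--Macaulay and rational criteria remain. The complex $R\Gamma(Y_m,\OO)$ is the derived direct image of the structure sheaf of a resolution of $\widehat\sigma_m$. By Grauert--Riemenschneider vanishing and duality, its local cohomology at a point of codimension $c$ in $\widehat\sigma_m$ is concentrated in degree $c$.

Suppose $H^1(\OO_X)=H^2(\OO_X)=0$. Then the $m$-th piece in Proposition \ref{prop:resolution} has local cohomology at the vertex only in degree $4m+4(k-m)=4k$. So $R_k$ is Cohen--Macaulay. If also $H^3(\OO_X)=0$, then $R_k\cong R\Gamma(Y_k,\OO)$, so $\widehat\sigma_k$ has rational singularities.

For the converses, localize at the generic point $\fp$ of $\widehat\sigma_{k-1}$, which has codimension four. Only two pieces survive, and they give a triangle
\[
\C(\fp)\otimes H^+[-1]\lra(R_k)_\fp\lra R\Gamma(Y_k,\OO)_\fp\xrightarrow{+1}.
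\]
Hence $H^i(Y_k,\OO)_\fp\cong\C(\fp)\otimes H^i(\OO_X)$ for $i>0$, and $H^{i+1}_\fp((R_k)_\fp)\cong\C(\fp)\otimes H^i(\OO_X)$ for $i=1,2$. As $k\geq2$, the point $\fp$ is not the vertex. So both conditions are necessary for $\sigma_k$.
\end{proof}

\subsection{Sharpness}

\begin{proof}[Proof of Theorem \ref{thmA}(2) and (3)]
Let $k\geq32$. On a smooth threefold, the Gorenstein locus of each Hilbert scheme of points is smooth and irreducible \cite[\S2]{CN09}. The open set $\BB_k\setminus\ZZ_k$ lies over this locus, so it is smooth. It maps injectively to $\widehat\sigma_k$, since $L$ separates $2k$ points. Any other point of $\widehat\sigma_k$ lies in the span of a shorter Gorenstein scheme, hence in $\widehat\sigma_{k-1}$. Thus $\BB_k\setminus\ZZ_k$ is an open subset of $\widehat\sigma_k^\nu$ whose complement has codimension at least two.

A nonzero section of $\omega_X\otimes L$ defines a $4$-form on $\widehat X$. The product $\theta$ of $k$ copies of this form is symmetric. Up to a function pulled back from $\Sym^kX$, it is locally
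\[
dx\wedge dt_1\wedge\dots\wedge dt_k=\frac{dx}{\Delta}\wedge d\phi(e_1)\wedge\dots\wedge d\phi(e_k),
\]
where the $\phi(e_j)$ are fiber coordinates on $\BB_k$. By Lemma \ref{lem:form}, $\theta$ is a section of the canonical sheaf of $\widehat\sigma_k^\nu$.

The generic point of $G$ maps to $H_k$. Pulling $\BB_k$ back to a neighborhood of this point gives a divisor over $\widehat\sigma_k^\nu$ whose center is not the vertex. The symmetric group acts faithfully on $G$, so by \eqref{eq:G} the form $\theta$ has a pole of order at least $k-31$ along this divisor.

On a variety with rational singularities, sections of the canonical sheaf have no poles on a resolution. This proves (2). On a normal Du Bois variety they have at most simple poles on a log resolution; see \cite[\S3]{KSS10}, where this implication does not use the Cohen--Macaulay hypothesis. So the normalization of $\sigma_k$ is not Du Bois for $k\geq33$. Together with Theorem \ref{thm:DB}, this proves (3).
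\end{proof}

\section{Questions}\label{sec:questions}

Theorem \ref{thmA} locates the failure of rational and Du Bois singularities, but not the failure of normality. By Theorem \ref{thmC}, the next case depends on the Hilbert scheme of $33$ points, where the pair $(X^{33},\fa_{33})$ is no longer log canonical.

\begin{question}
For which $k\geq32$ is the $k$-secant variety of a sufficiently positive threefold normal?
\end{question}

Our argument avoids syzygy bundles, so it does not extend the Syzygy Theorem of \cite{CLPS25}.

\begin{question}
For which $k$ does the $k$-secant variety of a threefold satisfy property $N_{k+1,p}$ for every $p$, once $L$ is sufficiently positive relative to $p$?
\end{question}

Finally, Theorem \ref{thmC} holds in every dimension, whereas \S\S\ref{sec:hilb}--\ref{sec:32} are special to threefolds.

\begin{question}
For each $n\geq4$, what is the exact range of $k$ in which the conclusions of Theorem \ref{thmA}(1), suitably restated, hold for all smooth projective $n$-folds?
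\end{question}

\end{document}
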